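\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\mmin}{\widehat\mu_{\min}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{Semi-stable lattices in orbits of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a linear-algebraic criterion which ensures that every orbit of a real reductive group contains a semi-stable lattice. It holds for arbitrary norms, over any number field and without error term, and it contains the theorems of McMullen, Shapira--Weiss and Solan on the diagonal group. We deduce the arithmetic analogue of Beauville's conjecture: every projective module of rank at least two over a ring of integers carries a Hermitian metric whose direct image is semi-stable. We also prove the arithmetic analogue of Lange's conjecture on extensions, for arbitrary norms.
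\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The filtration of Harder and Narasimhan \cite{HN} reduces the study of vector bundles on a curve to that of semi-stable ones. It does not tell which constructions produce semi-stable bundles, and three classic statements address this question. Lange's conjecture, proved by Russo and Teixidor i Bigas \cite{RT}, asserts that in genus at least two a general extension of a general bundle by a general bundle of smaller slope is stable. Beauville's conjecture \cite{Be} predicts that the direct image of a general bundle by a finite covering of a curve of genus at least two is stable; Coskun, Larson and Vogt \cite{CLV} proved it for general coverings. Finally, Ramanan and Ramanathan \cite{RR} showed in characteristic zero that irreducible representations carry semi-stable principal bundles to semi-stable vector bundles.

Stuhler \cite{St} and Grayson \cite{Gr} introduced semi-stability for Euclidean lattices and for Hermitian bundles over number fields. Chen and Moriwaki \cite{CM} extended the theory to arbitrary norms, where the degree is no longer additive, and Chen and Jeannin \cite{CJ} explained this extension by a zero-sum game. Chen and Yuan \cite{CY} have recently shown that tensor products of Hermitian bundles preserve semi-stability. In this article, we consider the arithmetic counterparts of the three statements above. The semi-stable locus is now compact up to scaling and isomorphism, so that there is no general point at our disposal. The problem is to show that a given family meets this locus.

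Let $K$ be a number field. A \emph{normed bundle} $\overline E$ consists of a non-zero projective $\mathcal O_K$-module $E$ of finite type and, for each Archimedean place $v$, of a norm $\|\cdot\|_v$ on the $K_v$-vector space $V_v=V\otimes_KK_v$, where $V=E\otimes_{\mathcal O_K}K$. For $K=\Q$, this is a normed lattice. Let $\mmin(\overline E)$ be the infimum of the slopes of its non-zero quotients. One says that $\overline E$ is \emph{semi-stable} if no non-zero subbundle has a larger minimal slope. For Hermitian norms, this is the usual notion.

Let $V_\R=\bigoplus_vV_v$. For $g=(g_v)\in\prod_v\GL(V_v)$, we denote by $\overline E_g$ the module $E$ equipped with the norms $x\mapsto\|g_vx\|_v$. We fix auxiliary Hermitian norms $|\cdot|_v$ on the spaces $V_v$; their orthogonal sum makes $V_\R$ a Euclidean space. By a \emph{self-adjoint group}, we mean the identity component $G$ of a real algebraic subgroup of $\prod_v\GL(V_v)$ which is stable under adjunction and preserves the volume of $V_\R$. We denote by $\s$ the space of self-adjoint elements of its Lie algebra. No relation is required between $G$ and the lattice $E$, or between $G$ and the norms $\|\cdot\|_v$.

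A subspace is called \emph{proper} if it is neither zero nor the whole space, and a \emph{chain of length $\ell\geqslant1$} is a sequence $W_1\subsetneq\ldots\subsetneq W_\ell$ of proper subspaces. If $\tau$ is such a chain in $V_\R$, we define its \emph{mobility} $\mob(\tau)$ as the codimension in $\s$ of
\begin{equation}\label{Equ: s tau}
\s_\tau=\{\xi\in\s\mid \xi(W_i)\subseteq W_i\text{ and }\tr(\xi|_{W_i})=0\text{ for all }i\}.
\end{equation}
A chain $\sigma$ of $K$-subspaces of $V$ gives a chain $\sigma_\R$ in $V_\R$ by extension of scalars from $\Q$ to $\R$. Our main result is the following.

\begin{theo}\label{Thm: main}
Let $\overline E$ be a normed bundle and $G$ be a self-adjoint group. Assume that, for any chain $\sigma$ of $K$-subspaces of $V$ and any $g\in G$,
\begin{equation}\label{Equ: mobility}
\mob(g\sigma_\R)\geqslant\operatorname{length}(\sigma).
\end{equation}
Then there exists $g\in G$ such that $\overline E_g$ is semi-stable. If $K=\Q$, there also exists $g'\in G$ such that $\overline E_{g'}$ is well-rounded, namely all its successive minima are equal.
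\end{theo}

Non-divergence theorems, such as those of Dani--Margulis \cite{DM} and Tomanov--Weiss \cite{TW}, provide points of an orbit whose instability is bounded by a constant. Exact results have been obtained for tori, in connection with Minkowski's conjecture. For the diagonal group, McMullen \cite{Mc} found well-rounded lattices in compact orbit closures, Shapira and Weiss \cite{SW} found semi-stable lattices in all orbit closures, and Solan \cite{So} found both in all orbits. Tori in other groups are treated by Pettet--Souto \cite{PS} and Solan--Tamam \cite{ST}. The diagonal group is the first special case of the next statement.

\begin{theo}\label{Thm: classical}
Let $G\subseteq\operatorname{SL}_n(\R)$ be the identity component of one of the following groups, in its standard representation:
\begin{enumerate}[label=\rm(\alph*)]
\item the volume-preserving subgroup of $\prod_j\GL_{r_j}(\F_j)$, where $\F_j\in\{\R,\C\}$ and no factor is $\GL_1(\C)$;
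\item $\operatorname{SO}(p,q)$ with $p,q\geqslant1$, or a symplectic group.
\end{enumerate}
For any norm on $\R^n$, the $G$-orbit of any lattice contains a semi-stable lattice and a well-rounded lattice. In \textup{(a)}, the conclusion fails whenever a factor is $\GL_1(\C)$.
\end{theo}

Let $K'/K$ be a finite extension and $\overline F$ be a Hermitian bundle over $\mathcal O_{K'}$. Its \emph{direct image} is the $\mathcal O_K$-module $F$, with the norms $(\sum_{w|v}[K'_w:K_v]\,\|\cdot\|_w^2)^{1/2}$. The analogue of Beauville's conjecture holds for every extension.

\begin{theo}\label{Thm: Beauville}
Let $F$ be a projective $\mathcal O_{K'}$-module of rank $r\geqslant1$. Let $r_0=1$ if some Archimedean place of $K$ splits completely in $K'$, and $r_0=2$ otherwise.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $r\geqslant r_0$, then $F$ has a Hermitian metric whose direct image is semi-stable.
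\item If $r>r_0$, then $F$ has a Hermitian metric whose direct image is stable.
\end{enumerate}
\end{theo}

When $K=\Q$ and $K'$ is totally real, (1) follows from \cite{SW,So}. In the presence of complex places, a torus does not supply enough parameters, and the statement can fail in rank one (Example \ref{Ex: rank one}).

Concerning principal bundles, we show that any irreducible representation of a split semi-simple group yields a semi-stable bundle for a suitable metric, as soon as $K$ has enough Archimedean places (Theorem \ref{Thm: RR}). Lange's conjecture involves a unipotent group and requires a separate argument. The answer is the following.

\begin{theo}\label{Thm: Lange}
Let $\overline E$ be a normed bundle, $V'$ be a proper subspace of $V$, and $\pi:V\to V''=V/V'$ be the projection. Assume that the corresponding subbundle $\overline E{}'$ and quotient $\overline E{}''$ are semi-stable. The following statements are equivalent:
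\begin{enumerate}[label=\rm(\alph*)]
\item $\mmin(\overline E{}')\leqslant\mmin(\overline E{}'')$.
\item There exists $u\in\Hom_K(V'',V')\otimes_\Q\R$ such that $\overline E_{1+u\pi}$ is semi-stable.
\end{enumerate}
\end{theo}

All the bundles $\overline E_{1+u\pi}$ are extensions of $\overline E{}''$ by $\overline E{}'$, and in the Hermitian case every Hermitian extension is of this form. Note that our results are existence statements. They do not estimate the measure of the semi-stable locus, and they do not settle Beauville's conjecture for curves.

The strategy of the proof goes back to McMullen: if no member of the family is semi-stable, the filtrations produce an open covering, which one rules out by a topological argument. For a torus, one can compare the covering with convex subsets of an affine space, as in \cite{So}. For a general group, we compare it with the sublevel sets of Kempf--Ness functions on the symmetric space. The new point is that the cohomology with compact supports of such a set is concentrated in at most one degree, which is determined by a mobility.

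The second section attaches open coverings to Harder-Narasimhan filtrations. The third one contains the proof of Theorem \ref{Thm: main}. In the fourth section we compute mobilities and derive the applications, and in the last one we treat extensions.

\section{Filtrations in families}

In this section, we fix a normed bundle $\overline E$ of rank $n$. Subspaces of $V$ are always $K$-subspaces.

\subsection{The game of a normed bundle}

For subspaces $W\subsetneq W'$, the module $(E\cap W')/(E\cap W)$ with the subquotient norms is a normed bundle. We denote by $\widehat\mu(W'/W)$ and $\mmin(W'/W)$ its slope and its minimal slope. Here the slope is the quotient by the rank of
\[\widehat{\deg}(\overline E)=\ln\operatorname{card}(\det E/\mathcal O_Ks)-\sum_v[K_v:\R]\ln\|s\|_{v,\det},\]
where $s\in\det E$ is non-zero, and $\|s\|_{v,\det}$ is the infimum of $\prod_i\|x_i\|_v$ over the decompositions $s=x_1\wedge\cdots\wedge x_n$.

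The slope is a convex pay-off function on the lattice of subspaces, and its optimal threshold is $\mmin$. We use the following consequences of this fact; see \cite[\S\S1, 2.2 and 3.3]{CJ} and \cite[\S4.3]{CM}.
\begin{enumerate}[label=\rm(F\arabic*)]
\item For any proper subspace $W$, one has
\[\min\{\mmin(W),\mmin(V/W)\}\leqslant\mmin(V)\leqslant\mmin(V/W).\]
\item There is a unique filtration of $V$ whose subquotients are semi-stable and have minimal slopes $t_1>\ldots>t_m$. One has $t_m=\mmin(V)$ and $t_1=\sup_{W\neq0}\mmin(W)$.
\end{enumerate}
We call \emph{steps} of $\overline E$ the proper subspaces which occur in this filtration. Thus $\overline E$ is semi-stable if and only if it has no step. The next property is immediate from the definitions.
\begin{enumerate}[label=\rm(F\arabic*),start=3]
\item If the norms are modified by factors lying in $[e^{-\varepsilon},e^{\varepsilon}]$, then all slopes and minimal slopes of subquotients vary by at most $[K:\Q]\varepsilon$.
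\end{enumerate}

\begin{lemm}\label{Lem: step}
A proper subspace $W$ is a step of $\overline E$ if and only if
\begin{equation}\label{Equ: step}
\mmin(W)>\sup_{W'\supsetneq W}\mmin(W'/W).
\end{equation}
In particular, the set of $g$ such that $W$ is a step of $\overline E_g$ is open.
\end{lemm}

\begin{proof}
By (F2), the left-hand side is the last minimal slope in the filtration of $W$, and the right-hand side is the first one in the filtration of $V/W$. By uniqueness, $W$ is a step if and only if the concatenation of these two filtrations has strictly decreasing minimal slopes. The last assertion follows from (F3).
\end{proof}

\subsection{Systems of flags}

Let $G$ be a self-adjoint group. For a non-zero subspace $W$ and $g\in G$, let $\covol(gW)$ be the covolume of the lattice $g(E\cap W)$ in the Euclidean space $gW_\R$. If $\omega_W\in\bigwedge V_\R$ is the exterior product of a $\Z$-basis of $E\cap W$, then
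\[\covol(gW)=|g\omega_W|.\]
The vectors $\omega_W$ lie in a lattice. Hence, for any $c$, the subsets $\{g\mid\covol(gW)\leqslant c\}$ of $G$ form a locally finite family. For the Hermitian norms $|g_v\cdot|_v$, the degree of $W$ is $-\ln\covol(gW)+\kappa\dim W$, where $\kappa$ depends only on $K$.

\begin{defi}
A \emph{system of flags} on $G$ is a family $(U_W)$ of open subsets of $G$, indexed by the proper subspaces of $V$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item if $U_W\cap U_{W'}\neq\varnothing$, then $W\subseteq W'$ or $W'\subseteq W$;
\item there is a constant $c_0$ such that $\covol(gW)\leqslant c_0$ for any $W$ and any $g\in U_W$.
\end{enumerate}
\end{defi}

\begin{prop}\label{Pro: systems}
There is a system of flags whose union is the set of $g\in G$ such that $\overline E_g$ is not semi-stable. If $K=\Q$, there is another one whose union is the set of $g\in G$ such that $\overline E_g$ is not well-rounded.
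\end{prop}

\begin{proof}
Let $U_W$ be the set of $g$ such that $W$ is a step of $\overline E_g$. It is open by Lemma \ref{Lem: step}, and (i) is clear. To prove (ii), let $g\in U_W$, and denote by $\mu^h$ the slope for the Hermitian norms $|g_v\cdot|_v$. By (F3), it differs from the slope in $\overline E_g$ by at most a constant $c_1$, independent of $g$ and of the subquotient. Let $W'/W$ be a subspace of $V/W$ on which $\mu^h$ is maximal. It is semi-stable for $\mu^h$, so that \eqref{Equ: step} gives
\[\mu^h(V/W)\leqslant\mu^h_{\min}(W'/W)\leqslant\mmin(W'/W)+c_1<\mmin(W)+c_1\leqslant\mu^h(W)+2c_1.\]
The Hermitian degree is additive, and hence $\mu^h(W)\geqslant\mu^h(V)-2c_1$. As $G$ preserves the volume, $\mu^h(V)$ does not depend on $g$. This proves (ii).

Assume that $K=\Q$. We now let $U_W$ be the set of $g$ such that $W$ is spanned by the vectors $x\in E$ with $\|gx\|<\min_{y\in E\setminus W}\|gy\|$. This set is open. Let $\lambda_1\leqslant\ldots\leqslant\lambda_n$ be the successive minima of $\overline E_g$. The subspaces $W$ with $g\in U_W$ are nested, and their dimensions are the indices $k$ such that $\lambda_k<\lambda_{k+1}$. Up to a constant factor, $\covol(gW)$ is at most $\lambda_1\cdots\lambda_k\leqslant(\lambda_1\cdots\lambda_n)^{k/n}$, which is bounded by Minkowski's second theorem.
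\end{proof}

\section{Semi-stability in orbits}

In this section, $G$ is a self-adjoint group and $G_c$ is its subgroup of isometries of $V_\R$. Let $X=G_c\backslash G$ and $d=\dim\s$. By the Cartan decomposition, for any $g_0\in G$, the map $\xi\mapsto G_ce^\xi g_0$ is a homeomorphism from $\s$ onto $X$. Homology and cohomology have coefficients in $\Z$.

\subsection{Sublevel sets}

Let $\sigma=(W_1,\ldots,W_\ell)$ be a chain in $V$. We consider the vector $\omega_\sigma=(\omega_{W_1},\ldots,\omega_{W_\ell})$ in a direct sum of exterior powers of $V_\R$. On this space, $G_c$ acts by isometries and $\s$ acts by self-adjoint operators. We thus obtain a function on $X$,
\[f_\sigma(G_cg)=|g\omega_\sigma|^2=\sum_{i=1}^\ell\covol(gW_i)^2.\]
For $\tau=g\sigma_\R$, the space \eqref{Equ: s tau} is the annihilator of $g\omega_\sigma$ in $\s$.

We need the real Hilbert--Mumford criterion \cite{Bi,RS}: in such a representation, if an orbit $G\omega$ is not closed, then there is $\xi\in\s$ such that $e^{t\xi}\omega$ converges, when $t\to+\infty$, to a vector whose orbit is closed.

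\begin{prop}\label{Pro: sublevel}
For any $c\in\R$, the open set $\Omega=\{x\in X\mid f_\sigma(x)>c\}$ is either contractible or homotopy equivalent to the sphere $S^{m-1}$, where $m=\mob(g_0\sigma_\R)$ for some $g_0\in G$. \textup{(}By convention, $S^{-1}=\varnothing$.\textup{)}
\end{prop}

\begin{proof}
We use twice the following observation. Let $Y$ be a manifold, and consider an open subset of $Y\times\R$ whose fibres over $Y$ are non-empty intervals. Then its projection to $Y$ is a homotopy equivalence: a partition of unity provides a section, onto which the set retracts along the fibres.

Assume first that the orbit $G\omega_\sigma$ is closed. It then contains a vector $\omega=g_0\omega_\sigma$ of minimal norm. If $c<|\omega|^2$, then $\Omega=X$ is contractible. Otherwise, identify $X$ with $\s$ by $\xi\mapsto G_ce^\xi g_0$, and let $\tau=g_0\sigma_\R$. The function $f_\sigma$ equals $|\omega|^2$ on $\s_\tau$, so that $\Omega$ does not meet $\s_\tau$. If $\xi\notin\s_\tau$, the decomposition of $\omega$ into eigenvectors of $\xi$ gives
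\[|e^{t\xi}\omega|^2=\sum_ja_je^{2\alpha_jt},\qquad a_j>0,\]
where some $\alpha_j$ is non-zero. This function is strictly convex and is minimal at $t=0$. Hence it increases to $+\infty$ on $[0,+\infty)$. In polar coordinates, the observation shows that $\Omega$ is homotopy equivalent to the set of unit vectors in $\s\setminus\s_\tau$, and therefore to $S^{m-1}$ with $m=\mob(\tau)$.

Assume now that the orbit is not closed. Choose $\xi\in\s$ such that $e^{t\xi}\omega_\sigma$ tends to a vector $\omega_\infty\notin G\omega_\sigma$. Choose an Iwasawa decomposition $G=G_cAN$ such that $\xi\in\operatorname{Lie}A$ and the eigenvalues of $\operatorname{ad}\xi$ on $\operatorname{Lie}N$ are $\leqslant0$. Write $A=e^{\R\xi}\times A'$, and let $Y=A'N$. Then $Y$ is contractible, and $(y,t)\mapsto G_ce^{t\xi}y$ is a homeomorphism from $Y\times\R$ onto $X$.

For $y\in Y$, the element $e^{t\xi}ye^{-t\xi}$ has a limit $y_\infty\in G$ when $t\to+\infty$. Therefore
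\[e^{t\xi}y\omega_\sigma\longrightarrow y_\infty\omega_\infty\notin G\omega_\sigma.\]
The curve $t\mapsto e^{t\xi}y\omega_\sigma$ thus converges and is not constant. Its squared norm is a sum $\sum_ja_je^{2\alpha_jt}$ in which all $\alpha_j$ are $\leqslant0$ and one of them is negative. This function is decreasing and tends to $+\infty$ when $t\to-\infty$. By the observation, $\Omega$ is homotopy equivalent to $Y$.
\end{proof}

\begin{coro}\label{Cor: vanishing}
Assume \eqref{Equ: mobility}. For any chain $\sigma$ of length $\ell$ and any $c\in\R$, the closed set $C=\{f_\sigma\leqslant c\}$ satisfies $H_c^{d-\ell+1}(C)=0$.
\end{coro}

\begin{proof}
By Poincar\'e--Alexander duality in $X\cong\R^d$, this group is isomorphic to $H_{\ell-1}(X,\Omega)\cong\widetilde H_{\ell-2}(\Omega)$. The set $\Omega$ is contractible or has the homotopy type of a sphere of dimension $\geqslant\ell-1$.
\end{proof}

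\subsection{The covering theorem}

\begin{theo}\label{Thm: covering}
Under the assumption \eqref{Equ: mobility}, no system of flags covers $G$.
\end{theo}

\begin{proof}
Suppose that a system of flags $(U_W)$ covers $G$. We identify $X$ with the subset $\exp(\s)$ of $G$. By (ii), the sets $U_W\cap X$ form a locally finite open covering of $X$. We shrink it to a closed covering $(F_W)$, with $F_W\subseteq U_W$. For a chain $\sigma$, let
\[F_\sigma=\bigcap_{W\in\sigma}F_W,\qquad C_\sigma=\{x\in X\mid f_\sigma(x)\leqslant nc_0^2\}.\]
Then $F_\sigma\subseteq C_\sigma$, the family $(C_\sigma)$ is locally finite, and $C_\sigma\subseteq C_{\sigma'}$ when $\sigma'$ is a subchain of $\sigma$.

For a closed set $C\subseteq X$, let $\Z_C$ be the direct image on $X$ of the constant sheaf on $C$. We define two bounded complexes of sheaves by
\[\mathcal C^p=\bigoplus_{\operatorname{length}(\sigma)=p+1}\Z_{C_\sigma},\qquad\mathcal F^p=\bigoplus_{\operatorname{length}(\sigma)=p+1}\Z_{F_\sigma}\qquad(p\geqslant0),\]
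the differentials being the alternating sums of restrictions. Restriction also gives morphisms of complexes
\begin{equation}\label{Equ: complexes}
\Z_X\longrightarrow\mathcal C^\bullet\longrightarrow\mathcal F^\bullet.
\end{equation}
By (i), an intersection of sets $F_W$ is empty unless its indices form a chain. The stalk of $\mathcal F^\bullet$ at a point $x$ is therefore the cochain complex of the non-empty finite simplex $\{W\mid x\in F_W\}$. Hence the composition \eqref{Equ: complexes} is a quasi-isomorphism, and $H_c^d(X)\cong\Z$ injects into the hypercohomology group $\mathbb H_c^d(X,\mathcal C^\bullet)$.

On the other hand, there is a spectral sequence
\[E_1^{p,q}=\bigoplus_{\operatorname{length}(\sigma)=p+1}H_c^q(C_\sigma)\Longrightarrow\mathbb H_c^{p+q}(X,\mathcal C^\bullet).\]
By Corollary \ref{Cor: vanishing}, all its terms with $p+q=d$ vanish. This is a contradiction.
\end{proof}

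Theorem \ref{Thm: main} follows from Theorem \ref{Thm: covering} and Proposition \ref{Pro: systems}.

\subsection{Stability in the Hermitian case}

A Hermitian bundle is \emph{stable} if every proper subspace has a strictly smaller slope.

\begin{prop}\label{Pro: stable}
Assume that $\|\cdot\|_v=|\cdot|_v$ for all $v$, and that the inequality \eqref{Equ: mobility} is always strict. Then there exists $g\in G$ such that $\overline E_g$ is stable.
\end{prop}

\begin{proof}
Among the $g$ such that $\overline E_g$ is semi-stable, choose one for which the finite set $\mathcal S$ of proper subspaces of slope $\widehat\mu(V)$ has the smallest cardinality. Suppose that $\mathcal S$ is not empty. Denote by $P_W$ the orthogonal projection onto $gW_\R$.

Recall \cite{St,Gr} that
\[\widehat{\deg}(W)+\widehat{\deg}(W')\leqslant\widehat{\deg}(W\cap W')+\widehat{\deg}(W+W'),\]
and that equality forces $gW_\R$ and $gW'_\R$ to be orthogonal modulo their intersection. Hence $\mathcal S\cup\{0,V\}$ is stable under sums and intersections, and the corresponding projections commute. Let $\sigma=(W_1,\ldots,W_\ell)$ be a maximal chain in $\mathcal S$, and put $W_0=0$ and $W_{\ell+1}=V$. For $W\in\mathcal S$, the subspace $W_{i-1}+(W\cap W_i)$ equals $W_{i-1}$ or $W_i$. Thus $P_W$ is a sum of some of the projections $P_{W_i}-P_{W_{i-1}}$.

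Since $\mob(g\sigma_\R)>\ell$, there is $\xi\in\s\setminus\s_{g\sigma_\R}$ which satisfies the $\ell$ equations $\tr(P_{W_i}\xi)=0$. As $\tr\xi=0$, one has $\tr(P_W\xi)=0$ for all $W\in\mathcal S$. Moreover, $\xi$ does not preserve all the spaces $gW_{i,\R}$.

The function $t\mapsto\ln\covol(e^{t\xi}gW)$ is convex, and its derivative at $0$ is $\tr(P_W\xi)$. It is strictly convex unless $\xi$ preserves $gW_\R$. When $g$ is replaced by $e^{t\xi}g$ with $t\neq0$, the degrees of the elements of $\mathcal S$ therefore do not increase, and one of them decreases. For small $t$, the other proper subspaces still have slope $<\widehat\mu(V)$, by local finiteness. This contradicts the choice of $g$.
\end{proof}

\section{Applications}

In this section, we verify the condition \eqref{Equ: mobility} in several situations. A chain of length $\ell$ in a Euclidean space determines an orthogonal decomposition into $m=\ell+1$ non-zero subspaces, which we call its \emph{blocks}. We denote their projections by $P_1,\ldots,P_m$. The space \eqref{Equ: s tau} consists of the $\xi\in\s$ which commute with all $P_i$ and satisfy $\tr(P_i\xi)=0$ for all $i$.

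\subsection{Direct images}

Let $\F\in\{\R,\C\}$, and let $U=\bigoplus_jU_j$ be an orthogonal sum, where $U_j$ is a Hermitian space of dimension $r_j\geqslant1$ over a field $\F_j\in\{\F,\C\}$. Let $\mathcal A=\prod_j\End_{\F_j}(U_j)$. We write $\mathcal A^+$ for the real vector space of self-adjoint elements of $\mathcal A$, and we use the same notation for other algebras. We take for $\s$ the traceless part of $\mathcal A^+$.

\begin{prop}\label{Pro: algebra}
Let $\tau$ be a chain of $\F$-subspaces of $U$, of length $\ell$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $r_j\geqslant[\F_j:\F]$ for all $j$, then $\mob(\tau)\geqslant\ell$.
\item If $r_j>[\F_j:\F]$ for all $j$, then $\mob(\tau)>\ell$, unless $\mathcal A$ preserves $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal B$ be the algebra of elements of $\mathcal A$ which commute with all $P_i$. It is stable under adjunction, and hence is a product of simple algebras $\mathcal B_\alpha$ with self-adjoint units $e_\alpha$. Let $b_\alpha=\dim\mathcal B_\alpha^+\geqslant1$, and let $\lambda_\alpha$ be the length of the $\mathcal B$-module $e_\alpha U$.

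Consider the bipartite graph which joins $i$ to $\alpha$ when $P_ie_\alpha\neq0$. It has no isolated vertex; let $k$ be its number of connected components. The matrix $(\tr(P_ie_\alpha))$ is non-zero exactly on the edges, so that its rank is at least $k$. Thus $\dim\s_\tau\leqslant\sum_\alpha b_\alpha-k$. At most $\lambda_\alpha$ edges meet the vertex $\alpha$. Since the number of edges is at least the number of vertices minus $k$, we get $\sum_\alpha(\lambda_\alpha-1)\geqslant m-k$. Therefore
\begin{equation}\label{Equ: count}
\mob(\tau)-\ell\geqslant\dim\mathcal A^+-\sum_\alpha(b_\alpha+\lambda_\alpha-1).
\end{equation}

Decompose each $U_j$ into an orthogonal sum of minimal non-zero $\mathcal B$-stable $\F_j$-subspaces $S$. On each of them, exactly one factor $\mathcal B_\alpha$ acts non-trivially, and it acts faithfully. Let $b(S)=b_\alpha$, let $\lambda(S)$ be the length of $S$ over $\mathcal B$, and let $h(S)=\dim\End_{\F_j}(S)^+$. Then $b(S)\leqslant h(S)$. As every $\alpha$ occurs,
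\begin{equation}\label{Equ: count 2}
\sum_\alpha(b_\alpha+\lambda_\alpha-1)\leqslant\sum_S\big(b(S)+\lambda(S)-1\big).
\end{equation}
To prove (1), it is enough to show that, for each $j$,
\begin{equation}\label{Equ: count 3}
\sum_{S\subseteq U_j}\big(b(S)+\lambda(S)-1\big)\leqslant h(U_j).
\end{equation}

If $\F_j=\F$, then $\lambda(S)=1$, and \eqref{Equ: count 3} follows from $\sum_Sh(S)\leqslant h(U_j)$. Assume that $\F=\R$ and $\F_j=\C$, and let $s=\dim_\C S$, so that $h(S)=s^2$. If $S'$ is a simple $\mathcal B$-submodule of $S$, then $S=S'+iS'$, and hence $\lambda(S)\leqslant2$. If $\lambda(S)=2$, then $\mathcal B_\alpha$ acts faithfully on the real space $S'$ of dimension $s$, so that $b(S)\leqslant s(s+1)/2$. It follows that $b(S)+\lambda(S)-1$ is at most $s^2$ when $s\geqslant2$, and at most $s^2+1$ when $s=1$. On the other hand,
\[h(U_j)-\sum_Sh(S)=\sum_Ss(r_j-s),\]
which is at least the number of summands with $s=1$, because $r_j\geqslant2$. This proves \eqref{Equ: count 3}.

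Under the hypothesis of (2), the same estimates show that \eqref{Equ: count 3} is strict unless $U_j$ consists of a single summand $S$, with $\lambda(S)=1$ and $b(S)=h(U_j)>1$. If this holds for all $j$, then \eqref{Equ: count 2} is strict unless the corresponding indices $\alpha$ are distinct. In that case $\mathcal B^+=\mathcal A^+$. As all $r_j$ are $\geqslant2$, the space $\mathcal A^+$ generates the real algebra $\mathcal A$, and we obtain $\mathcal B=\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Beauville}]
Equip $F$ with any Hermitian metric, let $\overline E$ be its direct image, and take $|\cdot|_v=\|\cdot\|_v$. Choose an Archimedean place $v$ of $K$, which splits completely in $K'$ if possible. Let
\[\mathcal A=\End_{K'}(V)\otimes_KK_v=\prod_{w|v}\End_{K'_w}(V\otimes_{K'}K'_w).\]
Let $G$ be the identity component of the volume-preserving subgroup of $\mathcal A^\times$, acting trivially at the other places. Every $\overline E_g$ with $g\in G$ is the direct image of a Hermitian metric on $F$. Since $[K'_w:K_v]\leqslant r_0$, the statement (1) follows from Proposition \ref{Pro: algebra}\,(1) and Theorem \ref{Thm: main}.

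If $\mathcal A$ preserves $gW_v$, then it preserves $W_v$. In that case $W$ is stable under $\End_{K'}(V)$, and is not proper. Hence (2) follows from Propositions \ref{Pro: algebra}\,(2) and \ref{Pro: stable}.
\end{proof}

\begin{exem}\label{Ex: rank one}
Let $K=\Q$ and $K'=\Q(\sqrt{-7})$. Up to isomorphism and scaling, there is only one Hermitian line bundle over $\mathcal O_{K'}$. Its direct image is proportional to the quadratic form $x^2+xy+2y^2$, of minimum $1$ and determinant $7/4$, which is not semi-stable.
\end{exem}

\subsection{Orthogonal and symplectic groups}

Let $J$ be an isometry of the Euclidean space $\R^n$ such that $J^2=\pm1$ and $J\neq\pm1$. Let $G$ be the identity component of the group which preserves the form $\langle Jx,y\rangle$. Then $\s$ consists of the self-adjoint operators which anticommute with $J$.

\begin{prop}\label{Pro: forms}
For this group, any chain of length $\ell$ in $\R^n$ has mobility $\geqslant\ell$.
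\end{prop}

\begin{proof}
Let $x$ be a unit vector in a block $B$, and note that $\dim B^\perp\geqslant\ell$. For $y\in B^\perp$, the linear form $L_y(\xi)=\langle\xi x,y\rangle$ vanishes on $\s_\tau$.

If $J^2=-1$, we identify $\R^n$ with $\C^{n/2}$. The elements of $\s$ are the maps $z\mapsto M\overline z$, where $M$ is a complex symmetric matrix. Hence $\s x=\R^n$, the map $y\mapsto L_y$ is injective, and we are done.

Assume that $J^2=1$, and let $U^+$ and $U^-$ be the eigenspaces of $J$, of dimensions $p$ and $q$. Then $\s\cong\Hom(U^-,U^+)$. If every block lies in $U^+$ or in $U^-$, then $\s_\tau=0$, and the mobility is $pq\geqslant n-1\geqslant\ell$. Otherwise, we can choose $B$ and $x$ so that both components $x^\pm$ are non-zero. The form $L_y$ is given by the tensor $y^+\otimes x^-+x^+\otimes y^-$, which vanishes only if $y\in\R Jx$. We are done if $Jx\notin B^\perp$.

If $Jx\in B^\perp$, the forms $L_y$ span a space of dimension $\dim B^\perp-1$. The operator
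\[\xi:z\longmapsto\langle x,z\rangle x-\langle Jx,z\rangle Jx\]
belongs to $\s$ and fixes $x$, so that all $L_y$ vanish on it. If $P$ is the projection onto $B$, then $\tr(P\xi)=1$. The linear form $\tr(P\,\cdot)$ thus provides one more independent equation for $\s_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: classical}]
The existence statements follow from Theorem \ref{Thm: main} and Propositions \ref{Pro: algebra}\,(1) and \ref{Pro: forms}. Suppose that one factor is $\GL_1(\C)$, and write accordingly $\R^n=\C\oplus\R^{n-2}$. Take the Euclidean norm and the lattice $(\Z+2i\Z)\oplus\Z^{n-2}$. Every lattice of its orbit has an orthogonal summand similar to $\Z+2i\Z$, and hence is neither semi-stable nor well-rounded.
\end{proof}

The absence of error terms leads to explicit bounds in reduction theory.

\begin{coro}
Let $b$ be a real bilinear form on $\R^n$, of determinant $D\neq0$, which is either alternating, or symmetric and indefinite. Then $\Z^n$ has a basis $(e_i)$ such that $|b(e_i,e_j)|\leqslant n^2|D|^{1/n}$ for all $i$ and $j$.
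\end{coro}

\begin{proof}
Choose an inner product such that $b(x,y)=\langle Jx,y\rangle$, with $J$ as above. Then $|b(x,y)|\leqslant|x|\,|y|$, and $\Z^n$ has covolume $|D|^{1/2}$. These two properties persist when the inner product is transformed by $G$. By Theorem \ref{Thm: classical}, we may therefore assume that all successive minima are equal to a number $\lambda$. Minkowski's first theorem gives $\lambda^2\leqslant n|D|^{1/n}$. Choose a basis of $\Z^n$ adapted to the flag defined by $n$ independent vectors of norm $\lambda$. Its Gram--Schmidt vectors have norm $\leqslant\lambda$. After subtracting from each basis vector a suitable integral combination of the preceding ones, one has $|e_i|^2\leqslant n\lambda^2$.
\end{proof}

\subsection{Associated bundles}

Let $\mathbf G$ be a connected semi-simple algebraic group over $K$, and assume that $V$ is an irreducible representation of $\mathbf G$ over $K$, of dimension $n$.

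\begin{theo}\label{Thm: RR}
Assume that there are at least $n-1$ Archimedean places $v$ such that $\mathbf G(K_v)$ has no compact simple factor. For any normed bundle $\overline E$ with generic fibre $V$, there exists $g\in\prod_v\mathbf G(K_v)$ such that $\overline E_g$ is semi-stable.
\end{theo}

\begin{proof}
By Mostow's theorem \cite{Mo}, we can choose the norms $|\cdot|_v$ so that the identity component $G$ of the image of $\prod_v\mathbf G(K_v)$ is self-adjoint. One has $\s=\bigoplus_v\s_v$. At each place of the statement, $\s_v$ generates the Lie algebra of the image of $\mathbf G(K_v)$. If $W$ is a proper subspace and $g\in G$, then $\s_v$ does not preserve $g_vW_v$, since otherwise $W$ would be a subrepresentation. Each of these places thus contributes at least one to the mobility of any chain $g\sigma_\R$. As chains have length at most $n-1$, Theorem \ref{Thm: main} applies.
\end{proof}

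\begin{exem}
Some hypothesis on $K$ is needed. Let $K=\Q$, let $\mathbf G=\operatorname{SL}_2$, and let $E$ be the Euclidean lattice of symmetric tensors in $(\Z^2)^{\otimes3}$. It has rank $4$ and covolume $3$. For any $g\in\operatorname{SL}_2(\R)$, there is a non-zero $x\in\Z^2$ with $|gx|^2\leqslant2/\sqrt3$. The norm of $x^{\otimes3}$ in $\overline E_g$ is then at most $(4/3)^{3/4}<3^{1/4}$, so that $\overline E_g$ is never semi-stable. Here $\dim\s=2$, while complete chains have length $3$.
\end{exem}

\section{Extensions}

In this section, we prove Theorem \ref{Thm: Lange}. Let $\Gamma=\Hom_{\mathcal O_K}(E'',E')$, let $N$ be its rank over $\Z$, and let $T=\Gamma\otimes_\Z\R$. For $u\in T$, we put $g_u=1+u\pi$ and $\overline E_u=\overline E_{g_u}$. The norms induced on $V'$ and $V''$ do not depend on $u$. If (a) fails, then $V'$ is a step of every $\overline E_u$, and (b) fails. From now on, we assume (a).

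\begin{lemm}\label{Lem: transverse}
If $W$ is a step of $\overline E_u$, then $W\not\subseteq V'$ and $V'\not\subseteq W$.
\end{lemm}

\begin{proof}
By \eqref{Equ: step}, (F1) and (a), one has
\[\mmin(W)>\mmin(V/W)\geqslant\mmin(V)\geqslant\mmin(V').\]
Since $V'$ is semi-stable, this excludes $W\subseteq V'$. If $V'\subsetneq W$, then the semi-stability of $V/V'$ gives
\[\mmin(W)\leqslant\mmin(W/V')\leqslant\mmin(V/V')\leqslant\mmin(V/W),\]
which contradicts the first inequality above.
\end{proof}

Let $\Delta$ be the simplicial complex of chains of subspaces $W$ such that $W\not\subseteq V'$ and $V'\not\subseteq W$. The group $\Gamma$ acts on $\Delta$ by $\gamma\cdot W=g_\gamma^{-1}W$. The stabilizer $\Gamma_\sigma$ of a simplex $\sigma$ fixes all its vertices, since they have distinct dimensions.

\begin{lemm}\label{Lem: stabilizer}
If $\sigma=(W_1,\ldots,W_\ell)$ is a simplex of $\Delta$, then $\Gamma_\sigma$ has rank at most $N-\ell$.
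\end{lemm}

\begin{proof}
An element $\gamma$ fixes $W_i$ if and only if $\gamma(\pi W_i)\subseteq W_i\cap V'$. Let $a_i=\dim(W_i\cap V')<\dim V'$ and $b_i=\dim\pi W_i\geqslant1$. Choose bases of $V'$ and $V''$ adapted to the flags $(W_i\cap V')$ and $(\pi W_i)$. For $\gamma\in\Gamma_\sigma$, the matrix of $\gamma$ vanishes at the positions $(a_i+1,b_i)$. These $\ell$ positions are distinct, because $a_i+b_i=\dim W_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Lange}]
Suppose that no $\overline E_u$ is semi-stable. For a vertex $W$ of $\Delta$, let $U_W$ be the set of $u\in T$ such that $W$ is a step of $\overline E_u$. By Lemmas \ref{Lem: step} and \ref{Lem: transverse}, these sets form an open covering of $T$. For $\gamma\in\Gamma$, the map $g_\gamma$ is an isometric isomorphism from $\overline E_{u+\gamma}$ onto $\overline E_u$. Hence $U_W+\gamma=U_{\gamma\cdot W}$.

As $T/\Gamma$ is compact, there are finitely many vertices $W^{(j)}$ and continuous functions $\rho_j\geqslant0$, with compact support in $U_{W^{(j)}}$, such that $\sum_{j,\gamma}\rho_j(u-\gamma)=1$ for all $u$. The steps of $\overline E_u$ form a chain, so that
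\[u\longmapsto\sum_{j,\gamma}\rho_j(u-\gamma)\,[\gamma\cdot W^{(j)}]\]
is a $\Gamma$-equivariant continuous map from $T$ to the geometric realization of $\Delta$. In equivariant homology, we obtain maps
\[H_N^\Gamma(T)\longrightarrow H_N^\Gamma(\Delta)\longrightarrow H_N^\Gamma(\mathrm{point})=H_N(\Gamma)\cong\Z.\]
Their composition is an isomorphism, since $T$ is contractible.

On the other hand, there is a spectral sequence \cite[chap.~VII, \S7]{Br}
\[E^1_{p,q}=\bigoplus_\sigma H_q(\Gamma_\sigma)\Longrightarrow H_{p+q}^\Gamma(\Delta),\]
where $\sigma$ runs over representatives of the orbits of simplices of dimension $p$. By Lemma \ref{Lem: stabilizer}, the group $\Gamma_\sigma$ is free Abelian of rank at most $N-p-1$. Therefore $E^1_{p,q}=0$ when $p+q=N$, and $H_N^\Gamma(\Delta)=0$. This contradiction proves (b).
\end{proof}

\end{document}
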